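\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\var}{{\rm var}}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\stp}{\stackrel{\P}{\rightarrow}}
\newcommand{\la}{\lambda}
\newcommand{\bfa}{{\bf a}}
\newcommand{\cA}{{\mathcal A}}
\allowdisplaybreaks

\begin{document}
\title[Wasserstein dependence under independence]
{The null distribution of the sample Wasserstein dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the squared $2$-Wasserstein distance between the empirical
distribution of a sample of size $n$ and the product of its empirical marginals.
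For two or three independent real components with positive Lipschitz densities on
compact intervals we prove that $n$ times this quantity, centered at its mean,
converges to a weighted sum of centered $\chi^2$ variables. No smoothing or
regularization is involved. For the ranks of a bivariate sample we obtain a
distribution-free limit under arbitrary continuous marginals. We also derive the
limit of the permutation distribution and the power of the permutation test
against alternatives at distance $n^{-1/2}$ from independence.\\
Keywords: Wasserstein distance, independence test, degenerate $U$-statistic,
permutation test
\end{abstract}
\subjclass{Primary 62E20; Secondary 62G10 60F05 49Q22}
\maketitle

\section{Introduction to the problem}
\subsection{Wasserstein dependence and literature review}
For distributions $P,P'$ on $\R^k$ with finite second moments write
\[
W_2^2(P,P')=\min_\gamma\int|x-y|^2\,d\gamma(x,y)\,,
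\]
where $\gamma$ runs through the couplings of $P$ and $P'$. If $P$ has the
marginals $P_1,\ldots,P_k$, then the {\em Wasserstein dependence}
$W_2^2(P,P_1\otimes\cdots\otimes P_k)$ vanishes exactly when the components are
independent. Coefficients of this kind were studied by M\'ori and Sz\'ekely
\cite{MS}, Mordant and Segers \cite{MoSe}, and Nies et al.\ \cite{NSM}; see
Wiesel \cite{W} for a version based on conditional distributions and Ansari
\cite{A} for the extremal copulas.

In order to understand a test based on such a coefficient one needs the limit
distribution of its sample version under independence. For the
Blum--Kiefer--Rosenblatt statistic \cite{BKR} and for distance covariance
\cite{SRB} the limit is a Gaussian quadratic form. Both statistics are squared
Hilbert norms of an empirical process. The sample Wasserstein dependence is the
value of a linear program and has no such representation. To our knowledge, its
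null limit has not been found for any pair of continuous variables.

The central limit theorem of del Barrio and Loubes \cite{dBL} for empirical
transport costs degenerates when the two population distributions coincide. The
limit theory in this situation is posed as an open problem in
\cite[Section 7, Problem 3]{survey}. Caracciolo et al.\ \cite{CLPS} proposed to
approximate the cost by a negative Sobolev norm, and Ambrosio et al.\ \cite{AST}
justified this for the leading term of the mean in dimension two. Ledoux \cite{L}
obtained a limit law for smoothed empirical measures. Recently, Feng and Mordant
\cite{FM} found the limit of the unsmoothed cost between a uniform sample and Haar
measure on the flat torus in dimensions $2,3,4$, and Feng \cite{F} treated higher
dimensions. These two papers are closest to the present one. They do not cover the
independence problem, where both measures are discrete and are built from the same
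observations. In addition, we allow for a boundary and for non-constant densities.

\subsection{The sample version}
Let $X_i=(X_{i1},\ldots,X_{ik})$, $i=1,\ldots,n$, be iid. We write
\[
\alpha_n=\frac1n\sum_{i=1}^n\delta_{X_i}\,,\qquad
\beta_{n,r}=\frac1n\sum_{i=1}^n\delta_{X_{ir}}\,,\qquad
\beta_n=\beta_{n,1}\otimes\cdots\otimes\beta_{n,k}\,.
\]
The statistic of interest is
\begin{equation}\label{eq:T}
T_n=n\,W_2^2(\alpha_n,\beta_n)\,.
\end{equation}
We will show that, for $k\in\{2,3\}$ and independent components, $T_n-\E[T_n]$ is
a degenerate $U$-statistic up to an error whose variance decays like a power of
$n$.

The overall strategy of the proof is due to Feng and Mordant \cite{FM}. One
expands the cost in a product eigenbasis, removes the high frequencies by a
Poincar\'e inequality, and identifies the low frequencies through integration by
parts. Their argument relies on the displacement estimates of Goldman and Huesmann
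\cite{GH} for the torus. Two further ingredients are needed here.
\begin{itemize}
\item We bound the fourth moment of the optimal displacement by an elementary
argument which applies to two discrete measures; see Lemmas~\ref{lem:four} and
\ref{lem:pot}.
\item Moving one observation moves entire hyperplanes of atoms of $\beta_n$. We
show that this effect cancels all frequencies which involve a single component,
and is negligible otherwise; see Lemma~\ref{lem:grad}.
\end{itemize}
Our results concern real-valued components and $k\le3$. We do not treat
vector-valued components, nor the case $k\ge4$, where the series \eqref{eq:Q}
below diverges. We also do not determine an expansion of $\E[T_n]$; the
permutation test does not require it.

\subsection{Organization of the paper}
The limit theorem for $T_n$ is given in Section~\ref{sec:main}, and its analog for
ranks in Section~\ref{sec:rank}. Section~\ref{sec:perm} deals with the permutation
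test and its local power. All these results rest on Proposition~\ref{prop:main},
which is proved in Section~\ref{sec:proof}. Some bounds for eigenfunctions are
collected in the Appendix.

\section{Marginals on compact intervals}\label{sec:main}
\subsection{Technical conditions}
We work under the following assumptions.\\[2mm]
{\bf Condition (A)}
\begin{enumerate}
\item[(A1)] {\em Independence.} We have $k\in\{2,3\}$, and $X_1$ has distribution
$\rho=\rho_1\otimes\cdots\otimes\rho_k$.
\item[(A2)] {\em Marginal densities.} Each $\rho_r$ is concentrated on a compact
interval $I_r$ and has a strictly positive Lipschitz density $f_r$ on $I_r$.
\end{enumerate}
We put $B=I_1\times\cdots\times I_k$. The letter $c$ stands for positive constants
which depend only on $\rho$ and may change from line to line. We write
$u_n\lesssim v_n$ if $u_n\le c\,(\log n)^c\,v_n$ for large $n$. Thus {\em the
symbol $\lesssim$ absorbs powers of $\log n$.}

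Consider the operator $A_ru=-(f_ru')'/f_r$ on $I_r$ with Neumann boundary
conditions. It has eigenvalues $0=\la_{r,0}<\la_{r,1}<\cdots$ and eigenfunctions
$e_{r,0}=1,e_{r,1},\ldots$ which form an orthonormal basis of $L^2(\rho_r)$. For
$a=(a_1,\ldots,a_k)\in\{0,1,\ldots\}^k$ we define
\[
e_a(x)=\prod_{r=1}^ke_{r,a_r}(x_r)\,,\qquad\la_a=\sum_{r=1}^k\la_{r,a_r}\,,
\]
and we write $J$ for the set of those $a$ which have {\em at least two} non-zero
entries. By Lemma~\ref{lem:eig}, $\la_a$ is of the order $|a|^2$, hence
$\sum_{a\ne0}\la_a^{-2}<\infty$. Therefore the degenerate $U$-statistic
\[
U_n=\sum_{a\in J}\frac1{n\,\la_a}\sum_{1\le i\ne i'\le n}e_a(X_i)\,e_a(X_{i'})
\]
is well defined in $L^2$. The terms of the outer sum are orthogonal and have the
variances $2(1-1/n)\la_a^{-2}$.

\begin{proposition}\label{prop:main}
Assume {\rm (A)}. Then there is $c>0$ such that for all $n\ge2$,
\[
\E\big[(T_n-\E[T_n]-U_n)^2\big]\le c\,n^{-1/22}\,.
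\]
\end{proposition}
We have not tried to optimize the exponent. The proof is postponed to
Section~\ref{sec:proof}.

\subsection{Some examples}
\begin{example}\label{ex:unif}
If $\rho_r$ is uniform on $[0,\ell_r]$, then
$e_{r,j}(t)=\sqrt2\cos(\pi jt/\ell_r)$ and $\la_{r,j}=(\pi j/\ell_r)^2$ for
$j\ge1$. On the unit square, $J=\{1,2,\ldots\}^2$ and
$\la_{(j,l)}=\pi^2(j^2+l^2)$.
\end{example}
\begin{example}
If $f_r(t)$ is proportional to ${\rm e}^{-\theta t}$ on $[0,\ell]$, then
$A_ru=-u''+\theta u'$ and $\la_{r,j}=\theta^2/4+(\pi j/\ell)^2$ for $j\ge1$.
Truncated normal distributions and finite mixtures of them on a common interval
also satisfy (A2).
\end{example}

\subsection{Main result}
\begin{theorem}\label{thm:main}
Assume {\rm (A)} and let $(N_a)$ be iid standard normal. Then, as $n\to\infty$,
\begin{equation}\label{eq:Q}
T_n-\E[T_n]\std Q:=\sum_{a\in J}\frac{N_a^2-1}{\la_a}\,,\qquad
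\var(T_n)\to2\sum_{a\in J}\la_a^{-2}\,.
\end{equation}
\end{theorem}
\begin{proof}
The convergence of the variance is immediate from Proposition~\ref{prop:main}.
Write $S_{n,a}=n^{-1/2}\sum_ie_a(X_i)$. The term of $U_n$ with index $a$ equals
$\la_a^{-1}(S_{n,a}^2-n^{-1}\sum_ie_a^2(X_i))$, and
$n^{-1}\sum_ie_a^2(X_i)\to1$ in $L^2$. Hence the proposition yields
\begin{equation}\label{eq:trunc}
T_n-\E[T_n]=\sum_{a\in J,\,|a|\le M}\frac{S_{n,a}^2-1}{\la_a}+R_{n,M}\,,\qquad
\lim_{M\to\infty}\limsup_{n\to\infty}\E[R_{n,M}^2]=0\,.
\end{equation}
By the central limit theorem, any finitely many $S_{n,a}$ converge jointly to the
corresponding $N_a$. Now let first $n\to\infty$ and then $M\to\infty$.
\end{proof}

\section{Ranks of a bivariate sample}\label{sec:rank}
In this section $k=2$. Let $R_{ir}$ be the rank of $X_{ir}$ among
$X_{1r},\ldots,X_{nr}$, and let $T_n^R$ be the statistic \eqref{eq:T} calculated
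from the points $(R_{i1},R_{i2})/(n+1)$.

\begin{theorem}\label{thm:rank}
Assume that $X_{11}$ and $X_{12}$ are independent with continuous distribution
functions. Then
\[
T_n^R-\E[T_n^R]\std\sum_{j,l=1}^\infty\frac{N_{jl}^2-1}{\pi^2(j^2+l^2)}\,,
\]
where $(N_{jl})$ are iid standard normal, and the variances converge as well.
\end{theorem}
\begin{proof}
We may assume that $\rho$ is uniform on $[0,1]^2$. In view of
Theorem~\ref{thm:main} and Example~\ref{ex:unif} it suffices to show that
$T_n^R-T_n\to0$ in $L^2$. Both statistics are at most $2n$, so we may ignore events
of probability $O(n^{-3})$.

Represent the order statistics $t_1<\cdots<t_n$ of one coordinate by normalized
sums of iid exponential variables. Bernstein's inequality shows that, outside such
an event,
\[
\Big|t_m-t_{m'}-\frac{m-m'}{n+1}\Big|\lesssim\frac{|m-m'|^{1/2}}n
\qquad\mbox{for all }m,m'\,.
\]
Let $S$ map each atom of $\beta_n$ to its vector of ranks divided by $n+1$. For a
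coupling of $\alpha_n$ and $\beta_n$ let $w$ and $w^R$ be the $L^2$-norms of
$|x-y|$ and $|Sx-Sy|$. The last display gives
\begin{equation}\label{eq:ww}
|w-w^R|\lesssim(w^R/n)^{1/2}\,.
\end{equation}
The minimum of $w$ over all couplings is $W=(T_n/n)^{1/2}$, and the minimum of
$w^R$ is $W^R=(T_n^R/n)^{1/2}$. By (E1) and (E2) in Section~\ref{subsec:event} we
may assume $W\lesssim n^{-1/2}$. For a coupling with $w=W$, \eqref{eq:ww} yields
first $w^R\lesssim n^{-1/2}$ and then $W^R-W\lesssim n^{-3/4}$. For a coupling with
$w^R=W^R$ it yields $W-W^R\lesssim n^{-3/4}$. Hence
$|T_n^R-T_n|\lesssim n^{-1/4}$.
\end{proof}
The limit of the Blum--Kiefer--Rosenblatt statistic involves the same cosine basis,
but with the weights $(\pi^4j^2l^2)^{-1}$; see \cite{BKR}. Thus the weight of the
frequency $(j,j)$ is of the order $j^{-2}$ for $T_n^R$ and $j^{-4}$ for the
classical statistic.

\section{The permutation test for $T_n$}\label{sec:perm}
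Let $\pi_1$ be the identity and let $\pi_2,\ldots,\pi_k$ be independent uniform
permutations of $\{1,\ldots,n\}$, independent of the data. We write $T_n^\pi$ for
the statistic \eqref{eq:T} calculated from
$X_i^\pi=(X_{\pi_1(i),1},\ldots,X_{\pi_k(i),k})$, $i=1,\ldots,n$. For
$\xi\in(0,1)$ let $q_n^\ast$ be the $(1-\xi)$-quantile of $T_n^\pi$ given the data.
The test which rejects independence for $T_n>q_n^\ast$ has level at most $\xi$.

The distribution of $Q$ is the convolution of a scaled $\chi^2$ distribution with
another distribution. Hence it is continuous, its support is an interval, and it
has a unique $(1-\xi)$-quantile $q$. We write $m_n$ for $\E[T_n]$ under $\rho$.

\begin{theorem}\label{thm:perm}
Let $\rho$ be as in {\rm (A)}.
\begin{enumerate}
\item[\rm 1.] If the $X_i$ have distribution $\rho$, then
\[
\sup_t\big|\P(T_n^\pi-m_n\le t\mid X_1,\ldots,X_n)-\P(Q\le t)\big|\stp0\,.
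\]
In particular, $q_n^\ast-m_n\stp q$.
\item[\rm 2.] Let $h$ be a bounded function on $B$ with $\int h\,d\rho=0$, and put
$h_a=\int he_a\,d\rho$. If $X_1,\ldots,X_n$ are iid with density $1+n^{-1/2}h$ with
respect to $\rho$, then
\[
T_n-m_n\std Q_h:=\sum_{a\in J}\frac{(N_a+h_a)^2-1}{\la_a}\,,\qquad
\P(T_n>q_n^\ast)\to\P(Q_h>q)\,.
\]
The limiting power exceeds $\xi$ unless $h$ is a.e.\ a sum of functions of one
coordinate each.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf 1.} Let $\pi'$ be an independent copy of $\pi$. We show that
$(T_n^\pi-m_n,T_n^{\pi'}-m_n)$ converges in distribution to two independent copies
of $Q$. Then the conditional distribution function at any $t$ has first moment
tending to $\P(Q\le t)$ and second moment tending to $\P(Q\le t)^2$, and the
statement follows. This criterion is due to Hoeffding \cite{H}.

Given $\pi$, the $X_i^\pi$ are iid with distribution $\rho$. Hence
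\eqref{eq:trunc} applies to both permuted samples, and it suffices to consider
finitely many of the sums $S_{n,a}^\pi$ and $S_{n,b}^{\pi'}$, $a,b\in J$. Condition
on $(\pi,\pi')$. The summands are bounded, and each $X_i^\pi$ shares a coordinate
with at most $k$ of the $X_{i'}^{\pi'}$, and vice versa. Since $a$ has two non-zero
entries, $e_a(X_i^\pi)$ and $e_b(X_{i'}^{\pi'})$ are uncorrelated unless
$\pi_r(i)=\pi_r'(i')$ for at least two values of $r$. The expected number of such
pairs $(i,i')$ is at most $3$. Therefore the conditional covariance matrix of the
sums converges to the identity in probability. The central limit theorem for
bounded variables with a dependency graph of bounded degree \cite{J} and the
Cram\'er--Wold device give independent standard normal limits.

{\bf 2.} The likelihood ratio has second moment at most $\exp(\int h^2d\rho)$ under
$\rho$. By the Cauchy--Schwarz inequality, the probability of any event under the
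alternative is at most a constant times the square root of its probability under
$\rho$. Thus $q_n^\ast-m_n\stp q$ remains valid, and $R_{n,M}$ in \eqref{eq:trunc}
remains negligible in probability. Under the alternative the $S_{n,a}$ converge
jointly to $N_a+h_a$. This proves both limit relations.

If $h$ is not additive, then $h_b\ne0$ for some $b\in J$. Each $(N_a+h_a)^2$ is
stochastically at least as large as $N_a^2$, so it is enough to shift only $N_b$.
Write $Q=N_b^2/\la_b+Q'$. We have $\P(Q'<q)\ge1-\xi>0$ and
$\P((N_b+h_b)^2>t)>\P(N_b^2>t)$ for $t>0$. Conditioning on $Q'$ gives
$\P(Q_h>q)>\xi$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}
It suffices to consider large $n$. We drop the index $n$ in
$\alpha_n,\beta_n,\beta_{n,r}$, and we write $\rho_{-r},\beta_{-r}$ for the
products with the $r$th factor omitted. Put
\[
\Lambda=n^{2/5}\,,\qquad\cA=\{a:0<\la_a\le\Lambda\}\,.
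\]
Let $V$ be the space of functions $\varphi=\sum_{a\in\cA}\varphi_ae_a$ with the
norm $\|\varphi\|_\ast=(\sum_a\la_a^2\varphi_a^2)^{1/2}$. Since $k\le3$,
Lemma~\ref{lem:eig} implies
\begin{equation}\label{eq:sums}
\sum_{a\in\cA}\la_a^{-1}\le c\,n^{1/5}\,,\qquad
\sum_{a:\la_a>\Lambda/2}\la_a^{-2}\le c\,n^{-1/5}\,.
\end{equation}

\subsection{An event of high probability}\label{subsec:event}
Write $W_\infty$ for the smallest essential supremum of $|x-y|$ over all couplings.
Let $E_n$ be the event that there are no ties in any coordinate and that the
following properties hold for all $r\le k$.
\begin{enumerate}
\item[(E1)] $W_\infty(\alpha,\rho)\le n^{-1/k}\log n$.
\item[(E2)] The distribution functions of $\beta_r$ and $\rho_r$ differ by at most
$n^{-1/2}\log n$, and the points $X_{ir}$ cut $I_r$ into intervals of length at
most $n^{-1}(\log n)^2$.
\item[(E3)] $|\int e_a\,d\alpha|\le n^{-1/2}\log n$ for $a\in\cA$.
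\item[(E4)] $|\sum_{i\in M}\partial_re_a(X_i)|\le|a|\,n^{1/3}\log n$ for
$a\in\cA\cap J$ and every set $M$ of at most $2n^{2/3}$ indices which are
consecutive when the sample is ordered by its $r$th coordinate.
\end{enumerate}
We have $\P(E_n^c)=O(n^{-p})$ for every $p>0$. For (E1) we use Garc\'ia Trillos and
Slep\v cev \cite[Theorem 1.1]{GS}. They show for a density bounded away from zero
and infinity on a bounded connected Lipschitz domain that, outside an event of
probability $O(n^{-p})$, $W_\infty(\alpha,\rho)$ is $O((\log n)^{3/4}n^{-1/2})$ for
$k=2$ and $O((\log n/n)^{1/k})$ for $k\ge3$. Property (E2) follows from the
Dvoretzky--Kiefer--Wolfowitz inequality and a union bound over empty intervals.
Properties (E3) and (E4) follow from Hoeffding's inequality, Lemma~\ref{lem:eig}
and a union bound. For (E4) we condition on the $r$th coordinates. Then the
summands are independent, and they are centered because $a$ has a non-zero entry
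other than $a_r$.

On $E_n$ the quantile coupling gives $W_\infty(\beta_r,\rho_r)\lesssim n^{-1/2}$.
Hence
\begin{equation}\label{eq:winf}
W_\infty(\beta,\rho)+W_\infty(\beta_{-r},\rho_{-r})\lesssim n^{-1/2}\,,\qquad
W_\infty(\alpha,\beta)\lesssim n^{-1/3}\,.
\end{equation}

\subsection{The fourth moment of the displacement}
Let $\gamma$ be any optimal coupling for $W_2(\alpha,\beta)$. Its first variable
$x$ has distribution $\alpha$ and its second variable $y$ has distribution $\beta$.
By linear programming duality there are numbers $\psi(X_i)$ such that the function
\[
\zeta(y)=\max_{i\le n}\big(\psi(X_i)-\tfrac12|X_i-y|^2\big)\,,\qquad y\in\R^k\,,
\]
satisfies
\begin{equation}\label{eq:dual}
\psi(x)=\zeta(y)+\tfrac12|x-y|^2\qquad\mbox{on the support of }\gamma\,.
\end{equation}
The function $\zeta(y)+|y|^2/2$ is a maximum of affine functions with slopes in
$B$. For $(x,y)$ in the support of $\gamma$, $x$ is a subgradient of it at $y$. In
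particular, $(x-x')\cdot(y-y')\ge0$ for any two pairs in the support. We normalize
$\zeta$ by $\int\zeta\,d\rho=0$. Then $\zeta$ and its Lipschitz constant on $B$ are
bounded by $c$.

\begin{lemma}\label{lem:four}
With $b=W_\infty(\alpha,\beta)$ we have
\[
\int|x-y|^4\,d\gamma\le8\,b^2\int|\zeta|\,d\beta+2\,b^4\,.
\]
\end{lemma}
\begin{proof}
The function $\chi(t)=t|t|$ is increasing, and for $t\in\R$, $u\ge0$,
\[
u^2/2\le\chi(t+u)-\chi(t)\le2|t|u+u^2\,.
\]
Let $\sigma$ be a coupling of $\alpha$ and $\beta$ under which $|x-y|\le b$. By the
definition of $\zeta$ we have $\psi(x)\le\zeta(y)+b^2/2$ on the support of
$\sigma$. Since $\gamma$ and $\sigma$ have the same marginals, \eqref{eq:dual}
yields
\begin{align*}
\frac18\int|x-y|^4\,d\gamma
&\le\int\big(\chi(\psi(x))-\chi(\zeta(y))\big)\,d\gamma
=\int\big(\chi(\psi(x))-\chi(\zeta(y))\big)\,d\sigma\\
&\le\int\big(\chi(\zeta+b^2/2)-\chi(\zeta)\big)\,d\beta
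\le b^2\int|\zeta|\,d\beta+\frac{b^4}4\,.\qedhere
\end{align*}
\end{proof}

Next we show that $\zeta$ is of smaller order than $n^{-1/3}$.

\begin{lemma}\label{lem:pot}
On $E_n$ we have $\int|\zeta|\,d\beta\lesssim n^{-8/21}$ and
\begin{equation}\label{eq:four}
\int|x-y|^4\,d\gamma\lesssim n^{-22/21}\,.
\end{equation}
\end{lemma}
\begin{proof}
{\em Restriction to lines.} Fix $r$ and let $t_1<\cdots<t_n$ be the atoms of
$\beta_r$. We write the points of $B$ as $(t,w)$, where $t$ is the $r$th
coordinate. For an atom $w$ of $\beta_{-r}$ let $d_m(w)$ be the conditional mean of
$x_r-y_r$ under $\gamma$, given $y=(t_m,w)$. Then $t_m+d_m(w)$ is a subgradient of
the convex function $t\mapsto\zeta(t,w)+t^2/2$ at $t_m$. Hence there is a version
$v_w$ of $\partial_r\zeta(\cdot,w)$ such that
\begin{equation}\label{eq:mono}
v_w(t_m)=d_m(w)\,,\qquad t\mapsto t+v_w(t)\mbox{ is non-decreasing with values in }
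I_r\,.
\end{equation}
In particular, $v_w$ and its total variation on $I_r$ are bounded by $c$. On
$[t_m,t_{m+1}]$ we have $|v_w|\le|d_m(w)|+|d_{m+1}(w)|+t_{m+1}-t_m$. We use the
bound on the spacings in (E2), also for the two end intervals, and then Jensen's
inequality and \eqref{eq:winf}. This gives
\begin{equation}\label{eq:v2}
\iint v_w^2\,d\rho_r\,d\beta_{-r}(w)\lesssim\int|x-y|^2\,d\gamma+\frac1n
\lesssim n^{-2/3}\,.
\end{equation}

{\em High frequencies.} Put $K=\lfloor n^{1/21}\rfloor$ and
$\zeta_a=\int\zeta e_a\,d\rho$. Let $g_r(w)$ be the distance in $L^2(\rho_r)$ from
$\zeta(\cdot,w)$ to the span of $e_{r,0},\ldots,e_{r,K}$. This is a Lipschitz
function of $w$ with constant at most $c$. At the atoms of $\beta_{-r}$ we have
$g_r^2(w)\le\la_{r,K+1}^{-1}\int v_w^2\,d\rho_r$. Therefore \eqref{eq:winf} and
\eqref{eq:v2} imply
\begin{equation}\label{eq:high}
\sum_{a:a_r>K}\zeta_a^2=\int g_r^2\,d\rho_{-r}\lesssim K^{-2}n^{-2/3}+n^{-1}\,.
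\end{equation}

{\em Low frequencies.} Let $a\ne0$ and $\max_ra_r\le K$; then $a\in\cA$. The
function $w\mapsto\int\zeta(t,w)e_a(t,w)\,d\rho_r(t)$ has Lipschitz constant at
most $c|a|$. We replace $\rho_{-r}$ by $\beta_{-r}$, using \eqref{eq:winf}, and
integrate by parts in $t$:
\[
\Big|\la_{r,a_r}\zeta_a-\iint v_w(t)\,\partial_re_a(t,w)\,d\rho_r(t)\,
d\beta_{-r}(w)\Big|\lesssim|a|^3n^{-1/2}\,.
\]
As a function of $t$, the integrand has total variation at most $c|a|^2$. By (E2)
and Koksma's inequality we may replace $\rho_r$ by $\beta_r$ at a cost
$\lesssim|a|^2n^{-1/2}$. In view of \eqref{eq:mono} the double integral then turns
into $\int(x_r-y_r)\,\partial_re_a(y)\,d\gamma$. Summing over $r$, we obtain
\[
\Big|\la_a\zeta_a-\int(x-y)\cdot\nabla e_a(y)\,d\gamma\Big|
\lesssim|a|^3n^{-1/2}\,.
\]
By Taylor's formula the last integral differs from $\int e_a\,d(\alpha-\beta)$ by at
most $c|a|^2\int|x-y|^2d\gamma\lesssim|a|^2n^{-2/3}$. By (E3) and the product form
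of $\beta$ we have $|\int e_a\,d(\alpha-\beta)|\lesssim n^{-1/2}$. Thus
$|\zeta_a|\lesssim K\,n^{-1/2}$.

There are at most $cK^3$ such indices $a$, and $\zeta_0=0$. Together with
\eqref{eq:high} we get
\[
\int\zeta^2\,d\rho\lesssim K^5n^{-1}+K^{-2}n^{-2/3}\lesssim n^{-16/21}\,.
\]
Since $\zeta$ is Lipschitz, \eqref{eq:winf} gives the first statement. The second
one follows from Lemma~\ref{lem:four} and \eqref{eq:winf}.
\end{proof}

\subsection{The gradient of $T_n$}
\begin{lemma}\label{lem:taylor}
On $E_n$ we have for all $\varphi\in V$, and for both choices $z=x$ and $z=y$,
\[
\Big|\int(x-y)\cdot\nabla\varphi(z)\,d\gamma-\int\varphi\,d(\alpha-\beta)\Big|
\lesssim n^{-11/21}\,\|\varphi\|_\ast\,.
\]
\end{lemma}
\begin{proof}
Partition $B$ into boxes $C$ with side lengths between $s=\Lambda^{-1/2}=n^{-1/5}$
and $2s$. Let $D_C$ be the essential supremum of the norm of the Hessian of
$\varphi$ on $C$, and put $D=\sum_CD_C{\bf1}_C$. With $x_t=tx+(1-t)y$, Taylor's
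formula and the Cauchy--Schwarz inequality bound the left-hand side by
\[
\int_0^1\!\!\int|x-y|^2D(x_t)\,d\gamma\,dt
\le\Big(\int|x-y|^4d\gamma\Big)^{1/2}
\sup_t\Big(\sum_CD_C^2\,\gamma(x_t\in C)\Big)^{1/2}\,.
\]
In view of \eqref{eq:four} it remains to show
\begin{equation}\label{eq:two}
\gamma(x_t\in C)\le c\,s^k\,,\qquad s^k\sum_CD_C^2\le c\,\|\varphi\|_\ast^2\,.
\end{equation}
For two pairs in the support of $\gamma$, the inequality $(x-x')\cdot(y-y')\ge0$
implies
\[
|x_t-x_t'|\ge\max\big(t\,|x-x'|\,,(1-t)\,|y-y'|\big)\,.
\]
Hence the event $\{x_t\in C\}$ confines $x$ (if $t\ge1/2$) or $y$ (if $t<1/2$) to a
set of diameter at most $cs$. Both $\alpha$ and $\beta$ are at $W_\infty$-distance
$o(s)$ from $\rho$, and therefore give mass at most $cs^k$ to such a set. This is
the first bound in \eqref{eq:two}.

We have $\partial_r^2\varphi=-A_r\varphi-(f_r'/f_r)\,\partial_r\varphi$. Thus the
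Hessian is bounded by $c$ times the sum of the absolute values of the functions
$A_r\varphi$, $\partial_r\varphi$ and $\partial_r\partial_{r'}\varphi$, $r\ne r'$.
Let $u$ be one of them. The one-dimensional Sobolev inequality, applied to each
variable in turn, gives
\[
s^k\sup_Cu^2\le c\sum_{\kappa\in\{0,1\}^k}s^{2|\kappa|}\int_C(\partial^\kappa u)^2
\,d\rho\,,\qquad|\kappa|=\kappa_1+\cdots+\kappa_k\,.
\]
By Lemma~\ref{lem:eig}(3),
$\int(\partial^\kappa u)^2d\rho\le c\,\Lambda^{|\kappa|}\|\varphi\|_\ast^2$.
Summation over $C$ yields the second bound in \eqref{eq:two}.
\end{proof}

We now regard $T_n$ as a function on $B^n$, and write $\nabla_i$ for the gradient
with respect to $X_i$. Label the atoms of $\alpha$ by $i$ and those of $\beta$ by
$(i_1,\ldots,i_k)$. The couplings then form a polytope which does not depend on the
data. So $T_n$ is a minimum of finitely many polynomials, and in particular it is
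Lipschitz. At a point of differentiability its gradient equals that of the cost of
any optimal coupling. Therefore, a.s.,
\begin{equation}\label{eq:grad}
\frac{\partial T_n}{\partial X_{ir}}=2\,(p_{ir}-q_{ir})\,,
\end{equation}
where $p_{ir}$ and $q_{ir}$ are the conditional means of $x_r-y_r$ under $\gamma$,
given $x=X_i$ and given $y_r=X_{ir}$, respectively. By Jensen's inequality,
$\sum_i|\nabla_iT_n|^2\le16\,T_n$. Moreover, $T_n\lesssim n^{1/3}$ on $E_n$ and
$T_n\le cn$ always. Hence
\begin{equation}\label{eq:energy}
\E\Big[\sum_{i=1}^n|\nabla_iT_n|^2\Big]\lesssim n^{1/3}\,.
\end{equation}

\begin{lemma}\label{lem:grad}
There is a random variable $\eta_n$ with $\E[\eta_n^2]\lesssim n^{20/21}$ such that
a.s., simultaneously for all $\varphi\in V$,
\[
\Big|\sum_{i=1}^n\nabla_iT_n\cdot\nabla\varphi(X_i)
-2\sum_{a\in\cA\cap J}\varphi_a\sum_{i=1}^ne_a(X_i)\Big|
\le\eta_n\,\|\varphi\|_\ast\,.
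\]
\end{lemma}
\begin{proof}
By \eqref{eq:grad}, \eqref{eq:sums} and Lemma~\ref{lem:eig}, the left-hand side is
always at most $c\,n^2\|\varphi\|_\ast$. Since $\P(E_n^c)=O(n^{-4})$, it suffices
to prove the bound $\lesssim n^{10/21}\|\varphi\|_\ast$ on $E_n$. We have
\begin{equation}\label{eq:split}
\frac12\sum_i\nabla_iT_n\cdot\nabla\varphi(X_i)
=n\int(x-y)\cdot\nabla\varphi(x)\,d\gamma
-\sum_{r=1}^k\sum_iq_{ir}\,\partial_r\varphi(X_i)\,.
\end{equation}

{\em The first term in \eqref{eq:split}.} By Lemma~\ref{lem:taylor} it differs from
$n\int\varphi\,d(\alpha-\beta)$ by a quantity
$\lesssim n^{10/21}\|\varphi\|_\ast$. The indices $a\notin J$ do not contribute to
this integral, because $\alpha$ and $\beta$ have the same marginals. For
$a\in\cA\cap J$, the integral $\int e_a\,d\beta$ is a product of at least two
factors to which (E3) applies. Hence $n\,|\int e_a\,d\beta|\lesssim1$. Since
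$\sum_a|\varphi_a|\le c\|\varphi\|_\ast$, we conclude that
\[
\Big|n\int\varphi\,d(\alpha-\beta)-\sum_{a\in\cA\cap J}\varphi_a\sum_ie_a(X_i)\Big|
\lesssim\|\varphi\|_\ast\,.
\]

{\em The second term in \eqref{eq:split}.} Fix $r$, and let $\varphi^{(r)}$ be the
part of $\varphi$ formed by those $a$ whose only non-zero entry is $a_r$. Then
\[
\partial_r\varphi=\partial_r\varphi^{(r)}
+\sum_{a\in\cA\cap J}\varphi_a\,\partial_re_a\,.
\]
The function $\varphi^{(r)}$ depends on the $r$th coordinate only. So
$\int\varphi^{(r)}d(\alpha-\beta)=0$, and Lemma~\ref{lem:taylor} with $z=y$ gives
\[
\Big|\sum_iq_{ir}\,\partial_r\varphi^{(r)}(X_i)\Big|
=n\,\Big|\int(x-y)\cdot\nabla\varphi^{(r)}(y)\,d\gamma\Big|
\lesssim n^{10/21}\|\varphi\|_\ast\,.
\]
For the remaining part we relabel the sample such that $X_{ir}=t_i$. Then
$q_{ir}=\int d_i(w)\,d\beta_{-r}(w)$. By \eqref{eq:mono} and \eqref{eq:winf},
\[
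\sum_{i<n}|q_{i+1,r}-q_{ir}|\le c\,,\qquad\sum_i|q_{ir}|\lesssim n^{2/3}\,.
\]
Cut $\{1,\ldots,n\}$ into consecutive blocks $M$ with between $N$ and $2N$
elements, where $N=\lfloor n^{2/3}\rfloor$. Let $\tau_M$ be the total variation of
$(q_{ir})_{i\in M}$. Each $|q_{ir}|$, $i\in M$, is at most
$N^{-1}\sum_{i'\in M}|q_{i'r}|+\tau_M$. Summation by parts within the blocks and
(E4) yield for $a\in\cA\cap J$,
\[
\Big|\sum_iq_{ir}\,\partial_re_a(X_i)\Big|
\le|a|\,n^{1/3}\log n\,\sum_M\Big(\frac1N\sum_{i\in M}|q_{ir}|+2\tau_M\Big)
\lesssim|a|\,n^{1/3}\,.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:sums},
$\sum_a|a|\,|\varphi_a|\le c\,n^{1/10}\|\varphi\|_\ast$. The remaining part is
therefore $\lesssim n^{13/30}\|\varphi\|_\ast$, and $13/30<10/21$.
\end{proof}

\subsection{Completion of the proof}
For an $n$-tuple $\bfa=(a^1,\ldots,a^n)$ of multi-indices write
$e_\bfa=\prod_ie_{a^i}(X_i)$ and $\la_\bfa=\sum_i\la_{a^i}$. The $e_\bfa$ form an
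orthonormal basis of $L^2(\rho^{\otimes n})$. Integration by parts with the Neumann
conditions shows that for every Lipschitz function $F$ on $B^n$,
\begin{equation}\label{eq:ibp}
\E\Big[\sum_i\nabla_iF\cdot\nabla_ie_\bfa\Big]=\la_\bfa\,\E[Fe_\bfa]\,,\qquad
\sum_\bfa\la_\bfa\,(\E[Fe_\bfa])^2\le\E\Big[\sum_i|\nabla_iF|^2\Big]\,.
\end{equation}
The second relation is Bessel's inequality. Put $R=T_n-\E[T_n]-U_n$ and
$R_\bfa=\E[Re_\bfa]$.

{\em High frequencies.} The term of $U_n$ with index $a$ involves only tuples with
$\la_\bfa=2\la_a$. By \eqref{eq:ibp}, \eqref{eq:energy} and \eqref{eq:sums},
\begin{equation}\label{eq:Rhigh}
\sum_{\la_\bfa>\Lambda}R_\bfa^2\lesssim\frac{n^{1/3}}\Lambda+n^{-1/5}
\lesssim n^{-1/15}\,.
\end{equation}

{\em Low frequencies.} Define the finite sums
\[
H=\sum_{0<\la_\bfa\le\Lambda}R_\bfa\,e_\bfa\,,\qquad
\Phi=\sum_{0<\la_\bfa\le\Lambda}\frac{R_\bfa}{\la_\bfa}\,e_\bfa\,.
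\]
Both are symmetric functions of $X_1,\ldots,X_n$. With $\|H\|^2=\E[H^2]=\E[RH]$,
relation \eqref{eq:ibp} gives
\begin{equation}\label{eq:H}
\|H\|^2=\E\Big[\sum_i\nabla_iT_n\cdot\nabla_i\Phi\Big]-\E[U_nH]\,.
\end{equation}
In the following sums, $\bfa$ ranges over $0<\la_\bfa\le\Lambda$. We expand $\Phi$
in its first argument:
\[
\Phi(z,X_2,\ldots,X_n)=\varphi_0+\varphi(z)\,,\qquad
\varphi=\sum_{a\in\cA}\varphi_ae_a\in V\,,
\]
where the coefficients are functions of $X_2,\ldots,X_n$. By symmetry and since
$\sum_i\la_{a^i}^2\le\la_\bfa^2$,
\begin{equation}\label{eq:phi}
\E[\|\varphi\|_\ast^2]=\sum_\bfa\la_{a^1}^2\,\frac{R_\bfa^2}{\la_\bfa^2}
\le\frac{\|H\|^2}n\,.
\end{equation}

Next we replace $\nabla_i\Phi$ by $\nabla\varphi(X_i)$ in \eqref{eq:H}. These
vectors coincide for $i=1$. For $i=2$ we write
$\Phi(z,z',X_3,\ldots,X_n)=\sum_be_b(z')\,u_b(z)$, where the functions $u_b$ depend
on $X_3,\ldots,X_n$. By the symmetry of $\Phi$,
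\[
\nabla\varphi(X_2)-\nabla_2\Phi
=\sum_{b\in\cA}\big(e_b(X_2)-e_b(X_1)\big)\,\nabla u_b(X_2)\,.
\]
The $e_b$ are uniformly bounded. The Cauchy--Schwarz inequality and
\eqref{eq:sums} yield
\begin{align*}
\E\big[|\nabla\varphi(X_2)-\nabla_2\Phi|^2\big]
&\le c\,n^{1/5}\sum_b\la_b\,\E\big[|\nabla u_b(X_2)|^2\big]\\
&=c\,n^{1/5}\sum_\bfa\la_{a^1}\la_{a^2}\,\frac{R_\bfa^2}{\la_\bfa^2}
\le\frac{c\,n^{1/5}\,\|H\|^2}{n(n-1)}\,.
\end{align*}
In the last step we used symmetry and
$\sum_{i\ne i'}\la_{a^i}\la_{a^{i'}}\le\la_\bfa^2$. The same bound holds for all
$i\ge2$. In view of \eqref{eq:energy}, the replacement changes \eqref{eq:H} by a
quantity $\lesssim n^{-7/30}\|H\|$.

Lemma~\ref{lem:grad} holds simultaneously for all elements of $V$, so it applies to
the random function $\varphi$. Together with \eqref{eq:phi} we obtain
\begin{equation}\label{eq:last}
\Big|\|H\|^2+\E[U_nH]-2\sum_{a\in\cA\cap J}\sum_{i=1}^n\E[\varphi_a\,e_a(X_i)]\Big|
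\lesssim n^{-1/42}\,\|H\|\,.
\end{equation}
Write $H_a=\E[H\,e_a(X_1)e_a(X_2)]$; this number vanishes for $a\in J\setminus\cA$.
The coefficient $\varphi_a$ does not depend on $X_1$, hence
$\E[\varphi_ae_a(X_1)]=0$. For $i\ge2$ we have
\[
\E[\varphi_a\,e_a(X_i)]=\E[\Phi\,e_a(X_1)\,e_a(X_i)]=\frac{H_a}{2\la_a}\,.
\]
Twice the double sum in \eqref{eq:last} is therefore
$(n-1)\sum_{a\in J}H_a/\la_a$. By the definition of $U_n$ and the symmetry of $H$,
this is exactly $\E[U_nH]$. Thus $\|H\|\lesssim n^{-1/42}$. Since $\E[R]=0$, we
conclude from \eqref{eq:Rhigh} that $\E[R^2]\lesssim n^{-1/21}$. This proves the
proposition.\qed

\appendix
\section{Bounds for the eigenfunctions}
\begin{lemma}\label{lem:eig}
Assume {\rm (A2)}. The following statements hold for $a\ne0$.
\begin{enumerate}
\item[\rm (1)] $c^{-1}|a|^2\le\la_a\le c\,|a|^2$.
\item[\rm (2)] $|e_a|\le c$ and $|\nabla e_a|\le c\,|a|$, and $\nabla e_a$ is
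Lipschitz on $B$ with constant at most $c\,|a|^2$.
\item[\rm (3)] For every finite sum $u=\sum_{a\ne0}u_ae_a$ and every
$\kappa\in\{0,1,2\}^k$,
\[
\int(\partial^\kappa u)^2\,d\rho
\le c\sum_a\la_a^{\kappa_1+\cdots+\kappa_k}\,u_a^2\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The density $f_r$ is bounded away from zero and infinity. By the min-max
principle, $\la_{r,j}$ is comparable to the $j$th Neumann eigenvalue for the uniform
density, which is a multiple of $j^2$.

(2) Let $e=e_{r,j}$ and $\la=\la_{r,j}$ for some $j\ge1$. We have
$e''=-\la e-(f_r'/f_r)\,e'$ a.e. The function $G=(e')^2+\la e^2$ satisfies
$G'=-2(f_r'/f_r)(e')^2$, hence $|G'|\le cG$. By Gronwall's lemma,
$\max G\le c\min G$, while $\int G\,d\rho_r=2\la$. So $|e|\le c$,
$|e'|\le c\la^{1/2}$ and $|e''|\le c\la$. Taking products gives the statement.

(3) For a finite linear combination $u$ of the $e_{r,j}$ we have, with norms in
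$L^2(\rho_r)$,
\[
\|u'\|=\|A_r^{1/2}u\|\,,\qquad\|u''\|\le\|A_ru\|+c\,\|u'\|\,.
\]
Hence the operators $\partial_r^{\kappa_r}(1+A_r)^{-\kappa_r/2}$ are bounded, and so
is their tensor product. Finally, $1+\la_{r,a_r}\le c\,\la_a$ for $a\ne0$.
\end{proof}

\end{document}
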